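\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Rt}{Rt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The squashed cube problem for digraphs]{Distance matrices of a digraph:\\ the squashed cube problem, asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham and Pollak [\textit{Bell Sys.\ Tech.\ J.} 1971] computed the determinant of the distance matrix of a tree in order to bound the length of its addressings. Winkler [\textit{Combinatorica} 1983] proved their squashed cube conjecture, that trees are the worst case: length $n-1$ suffices for every connected graph on $n$ vertices. For strongly connected digraphs, Chung, Graham and Winkler [\textit{Graphs Combin.} 1985] showed that the worst case is quadratic in $n$, with a constant between $1/8$ and $3/4$.

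We determine this constant. Every strongly connected digraph on $n$ vertices has an addressing of length $(\frac14+o(1))n^2$, and some digraphs need this length. Equivalently, this is the largest number of $0/1$ matrices of rank one that can be needed to sum to a directed distance matrix. We also close the gap left in the same paper for the directed cycle, whose optimal length we show to be of order $n^{3/2}$.

The upper bound rests on a structural result for arbitrary digraphs: a minimal set of vertices linking a given set of terminals can be linearly ordered, so that every shortcut has a return route between its two ends.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\textit{Throughout, $G$ is a strongly connected digraph on a set $V$ of $n$ vertices. The number of arcs in a geodesic (shortest directed path) from $u$ to $v$ is $d(u,v)$, and $D=D_G:=(d(u,v))_{u,v\in V}$. A \emph{rectangle} is a set $A\times B\subseteq V\times V$, identified with the matrix $\one_A\one_B^T$. We write $x_+:=\max(x,0)$. This operation, inequalities, and the addition of a scalar are applied to matrices entrywise.}

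\section{The addressing problem and main results}

Distance matrices entered graph theory through a routing problem. Graham and Pollak~\cite{GP} wished to label the vertices of a connected undirected graph by words in $\{0,1,*\}^N$, so that the distance between two vertices is the number of positions in which one word has a $0$ and the other a $1$. For a tree on $n$ vertices they found
\begin{equation}\label{Egp}
\det D=(-1)^{n-1}(n-1)2^{n-2}.
\end{equation}
This determines the inertia of $D$, and the inertia forces $N\geq n-1$. They conjectured that no graph is worse than a tree.

\begin{theorem}[Winkler~\cite{W}]\label{Twinkler}
Every connected undirected graph on $n$ vertices has such a labelling with $N=n-1$.
\end{theorem}

The algebraic half of this theory is well developed for directed graphs. Graham--Hoffman--Hosoya~\cite{GHH} reduced the distance determinant of a strongly connected digraph to its blocks, and Bapat--Lal--Pati~\cite{BLP} extended~\eqref{Egp} to bi-directed trees. Choudhury--Khare~\cite{CK} placed these results, their multiplicative and $q$-variants, and the Graham--Lov\'asz inverse formula~\cite{GL} in a single framework. The subject of the present paper is the other half, namely the directed form of Theorem~\ref{Twinkler}. For further work on undirected addressings see~\cite{ACGKM,CEMVV}, and for a survey see~\cite{HR}.

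\subsection{Directed addressings}

The following notion is due to Chung--Graham--Winkler~\cite{CGW}.

\begin{definition}
An \textbf{addressing} of $G$ of length $N$ is a map $V\to\{0,1,*\}^N$ such that, for all $u,v\in V$, exactly $d(u,v)$ positions carry a $0$ in the word of $u$ and a $1$ in the word of $v$. The least possible length is denoted by $N(G)$. The maximum of $N(G)$ over all strongly connected digraphs on $n$ vertices is denoted by $N(n)$.
\end{definition}

A position of an addressing is the same thing as a rectangle avoiding the diagonal. Thus $N(G)=N(D_G)$, where for a nonnegative integer matrix $M$ we let $N(M)$ be the least number of rectangles with sum $M$. In particular, a nonzero determinant gives $N(G)\geq n$. Unlike in the undirected case, this can be far from the truth. Let $\vec C_n$ be the directed cycle.

\begin{theorem}[Chung--Graham--Winkler~\cite{CGW}]\label{Tcgw}
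There are constants $c,c'>0$ such that
\[
\left(\tfrac18-o(1)\right)n^2\leq N(n)\leq\left(\tfrac34+o(1)\right)n^2,
\qquad
c\,n^{3/2}\leq N(\vec C_n)\leq c'n^{5/3}(\log n)^{1/3}.
\]
\end{theorem}

We know of no later improvement of any of these four bounds.\footnote{The bounds are quoted from memory of~\cite{CGW}. None of them is used in the proofs below.}

\subsection{Main results}

The first result is the directed counterpart of Winkler's theorem, in asymptotic form.

\begin{utheorem}\label{Tmain}
As $n\to\infty$,
\[
N(n)=\left(\tfrac14+o(1)\right)n^2.
\]
More precisely:
\begin{enumerate}
\item For each $\theta>0$ and all large $n$, every strongly connected digraph on $n$ vertices has an addressing of length at most $(\frac14+\theta)n^2$.
\item For all large $n$, some strongly connected digraph $G$ on $n$ vertices has $N(G)\geq \frac14n^2-O(n^{11/6})$.
\end{enumerate}
\end{utheorem}

The second result closes the other gap in Theorem~\ref{Tcgw}.

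\begin{utheorem}\label{Tcycle}
The directed cycle satisfies $N(\vec C_n)=\Theta(n^{3/2})$.
\end{utheorem}

\begin{remark}\label{Rwhy}
The constant $\frac14$ comes from maximizing $KL$ subject to $K+L=n$. In the extremal example, $L$ vertices form a long path, which makes distances large. The other $K$ vertices carry a pattern of large and small distances that cannot be covered much more cheaply than row by row.

For the upper bound we split an arbitrary digraph in the same way, into a \emph{spine} of $L$ vertices and a \emph{bulk} of $K$ vertices, and spend one rectangle on each spine--bulk pair. The difficulty is that the rows and columns of the spine may be expensive as well. They have to share these rectangles with the bulk, and for this the spine must be suitably ordered.
\end{remark}

The order is supplied by our last main result, which does not mention distances.

\begin{definition}
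Let $H$ be a finite digraph, with loops and parallel arcs allowed, each of whose arcs is designated as either a \textbf{step} or a \textbf{jump}. A walk $Q$ \textbf{passes} a vertex $z$ when it enters $z$ by a step and at once leaves it by a step. The set of vertices passed by $Q$ is its \textbf{support}, $\supp Q$. A \textbf{return walk} for a jump $(a,b)$ is a walk from $b$ to $a$.
\end{definition}

\begin{utheorem}\label{Torder}
Let $T$ be a set of vertices of $H$, each carrying a loop which is a jump. Let $\Gamma$ be an inclusion-minimal set of vertices such that every vertex of $T$ can be reached from every other by a walk with support in $\Gamma$. Then $\Gamma$ has a linear order with the following property. Every jump $(a,b)$ with $a,b\in\Gamma\cup T$ has a return walk whose support lies in $\Gamma$, strictly precedes $a$ if $a\in\Gamma$, and strictly follows $b$ if $b\in\Gamma$.
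\end{utheorem}

\begin{remark}
We do not determine the order of the error term in Theorem~\ref{Tmain}, nor a leading constant in Theorem~\ref{Tcycle}.
\end{remark}

\begin{remark}
Several standard ideas enter the proofs. One is randomized rounding~\cite{RT}. Another is that unique shortest paths have bounded VC-dimension, so that the long ones have small hitting sets; see~\cite{ADFGW} and, for digraphs,~\cite{FNS}. We also use K\"onig's theorem and the expander mixing inequality. The lower bound in Theorem~\ref{Tcycle} is due to~\cite{CGW}, and its short proof is included for the reader's convenience.
\end{remark}

\subsection*{Organization of the paper}

Theorem~\ref{Torder} is proved in Section~\ref{Sorder}. It is applied in Section~\ref{Supper} to obtain the upper bound in Theorem~\ref{Tmain}, and Section~\ref{Slower} gives the matching construction. Section~\ref{Scycle} treats the cycle. The last two sections can be read independently of the others, apart from the elementary bound~\eqref{Etrivial}.

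\section{The ordering Theorem~\ref{Torder} for digraphs with jumps}\label{Sorder}

\begin{proof}[Proof of Theorem~\ref{Torder}]
Concatenating two walks adds at most their common endpoint to the union of their supports, and adds nothing if one of the two arcs at the junction is a jump. By minimality, each $z\in\Gamma$ lies on a walk from $T$ to $T$ with support in $\Gamma$. Using the loops at $T$, it follows that any vertex of $\Gamma\cup T$ reaches any other by a walk with support in $\Gamma$. Let $\mathcal J$ be the set of jumps with both ends in $\Gamma\cup T$.\medskip

\noindent\textbf{Step 1.}
We first prove a one-sided statement. \textit{Suppose that the sets $\Gamma_j\subseteq\Gamma$, $j\in\mathcal J$, form a chain under inclusion, and that each $j$ has a return walk with support in $\Gamma_j$. Then $\Gamma$ has a linear order in which each $j=(a,b)\in\mathcal J$ has a return walk whose support lies in $\Gamma_j$ and, if $a\in\Gamma$, strictly precedes $a$.}

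We build the order from its first element onwards. Let $E\subsetneq\Gamma$ be the set listed so far. It suffices to find $a\in\Gamma\setminus E$ such that each $j\in\mathcal J$ with tail $a$ has a return walk with support in $E\cap\Gamma_j$.

Suppose instead that each $a\in\Gamma\setminus E$ is the tail of a jump $j(a)$ with no such return walk. Take a return walk for $j(a)$ with support in $\Gamma_{j(a)}$, and stop it where it first passes a vertex outside $E$. Call this vertex $f(a)$. Together with $j(a)$, this gives a walk from $a$ to $f(a)$ which begins with a jump and has support in $E\cap\Gamma_{j(a)}$.

The map $f$ on $\Gamma\setminus E$ has a cycle. Concatenate the walks along this cycle, and choose $a$ on it with $\Gamma_{j(a)}$ largest. The resulting closed walk contains $j(a)$ and has support in $E\cap\Gamma_{j(a)}$. Removing $j(a)$ leaves a return walk of the kind assumed not to exist. This proves the statement.\medskip

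\noindent\textbf{Step 2.}
Apply Step 1 with all $\Gamma_j=\Gamma$, obtaining an order $<_1$. Next, for $j=(a,b)$ put $\Gamma_j:=\{z:z<_1a\}$ if $a\in\Gamma$, and $\Gamma_j:=\Gamma$ otherwise. Apply Step 1 with these sets to the reverse of $H$. We obtain an order $<_2$, and for each $j=(a,b)\in\mathcal J$ a return walk $Q_j$ with support in $\Gamma$, such that every $z\in\supp Q_j$ satisfies
\[
z<_1a\ \text{ if }a\in\Gamma,\qquad z<_2b\ \text{ if }b\in\Gamma.
\]
For $y,z\in\Gamma$, draw a \emph{link} $y\to z$
\begin{itemize}
\item of type I, if $y\in\supp Q_j$ for some $j$ with tail $z$;
\item of type II, if $z\in\supp Q_j$ for some $j$ with head $y$.
\end{itemize}
The orders $<_1$ and $<_2$ show that the links of a single type form no directed cycle; in particular there are no loops. If the links of both types together form no directed cycle, then any linear extension of them proves the theorem.\medskip

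\noindent\textbf{Step 3.}
Suppose that $z_0\to z_1\to\cdots\to z_{k-1}\to z_0$ is a shortest cycle of links. Fix a type and a corresponding jump $j$ for each of its links. Both types occur, so we may assume that $z_{k-1}\to z_0$ has type I and $z_0\to z_1$ has type II.

Each link $y\to z$ yields a walk from $z$ to $y$. For type I, take $j$ followed by an initial part of $Q_j$. For type II, take a final part of $Q_j$ followed by $j$. Going backwards around the cycle, we get a closed walk $P$ at $z_0$ which begins and ends with a jump. Its support lies in the union of $\{z_1,\dots,z_{k-1}\}$ and the supports of the $Q_j$ that were used.

None of these supports contains $z_0$. Indeed, suppose $z_0\in\supp Q_j$. If $j$ belongs to a type I link ending at $z_i$, then $i\neq1$ and $z_0\to z_i$ is a link. If $j$ belongs to a type II link starting at $z_i$, then $i\neq k-1$ and $z_i\to z_0$ is a link. In both cases there is a shorter cycle.

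Thus $\supp P\subseteq\Gamma\setminus\{z_0\}$. Given a walk with support in $\Gamma$, insert $P$ wherever it passes $z_0$. The new walk has the same ends and has support in $\Gamma\setminus\{z_0\}$. This contradicts the minimality of $\Gamma$.
\end{proof}

\section{Addressing an arbitrary digraph: the upper bound in Theorem~\ref{Tmain}}\label{Supper}

Fix a small $\delta>0$. We use an integer $t=t(\delta)$ specified below, the number $\eta:=\delta^3/t$, and a number $\eps>0$ which is sufficiently small in terms of $\delta$ and $t$. Then $n$ is taken sufficiently large. In this section the constants implied by $O(\cdot)$ are absolute. We shall prove that
\begin{equation}\label{Egoal}
N(G)\leq \tfrac14n^2+O(\delta n^2).
\end{equation}

After reducing to a fractional problem, we construct the spine and isolate a set of \emph{hard} entries of $D$. The other entries, and some of the hard ones, cost only $O(\delta n^2)$. The remaining hard entries are covered by about $n^2/4$ matrices of rank one, each having at most two nonzero rows or at most two nonzero columns.

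\subsection{Fractional decompositions}

If a nonnegative integer matrix $M$ has entries at most $c$, and has at most $k$ distinct nonzero rows (or columns), then slicing each of these into level sets gives
\begin{equation}\label{Etrivial}
N(M)\leq kc.
\end{equation}
For a nonnegative real matrix $M$, let $\|M\|$ be the least total weight of a nonnegative combination of rectangles equal to $M$. This quantity is subadditive and positively homogeneous. Moreover, $\|fg^T\|\leq1$ for $f,g\in[0,1]^V$, because $f$ and $g$ are averages of indicator vectors.

\begin{lemma}\label{Lround}
Suppose $0\leq M\leq(D-\eta n/2)_+$, and $M\geq D-O(\delta n)$ outside $O(\delta n)$ rows and columns. Then $N(G)\leq\|M\|+O(\delta n^2)$.
\end{lemma}

\begin{proof}
Write $M=\sum_ic_iR_i$ with rectangles $R_i$ (repetitions allowed), $c_i\in[0,1]$, and $\sum_ic_i=\|M\|\leq n^2$. Keep each $R_i$ independently with probability $c_i$, and let $M'$ be the sum of those kept. Each entry of $M'$ has mean at most $n$. By the Chernoff bound, it differs from its mean by more than $\eta n/2$ with probability at most $2e^{-\eta^2n/12}$. Using also Chebyshev's inequality, there is an outcome in which no entry deviates this much and at most $\|M\|+n^{3/2}$ rectangles are kept.

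Since $M'$ vanishes where $M$ does, $D-M'\geq0$. Its entries are at most $n$ in the exceptional rows and columns, and are $O(\delta n)$ elsewhere. So $N(D-M')=O(\delta n^2)$ by~\eqref{Etrivial}.
\end{proof}

\begin{lemma}\label{Lsample}
Let $U\subseteq V$ and $b\geq1$. Let $M$ have entries in $[0,n]$, and for each nonzero column $v$ of $M$ let $Z_v\subseteq U$ have at most $b$ elements.
\begin{enumerate}
\item If each nonzero column $v$ is a multiple of $\one_{U\setminus Z_v}$, then $\|M\|\leq4bn$.
\item If each nonzero column $v$ has at most $m$ nonzero entries, all in rows of $Z_v$, then $\|M+E\|\leq4bn$ for some matrix $0\leq E\leq mn/b$. Here $E(z,v)\neq0$ only if column $v$ of $M$ is nonzero and $z\in U\setminus Z_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ contain each element of $U$ independently with probability $p:=1/(2b)$. Note that $(1-p)^{|Z_v|}\geq1/2$. Define $g_A\in[0,1]^V$ in the two cases respectively by
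\[
g_A(v):=\frac{\max_uM(u,v)}{2n(1-p)^{|Z_v|}}\ \text{ if }A\cap Z_v=\emptyset,
\qquad
g_A(v):=\frac{M(u,v)}{2n(1-p)^{|Z_v|-1}}\ \text{ if }A\cap Z_v=\{u\},
\]
and $g_A(v):=0$ otherwise. The matrix $M':=4bn\,\mathbb E[\one_Ag_A^T]$ has $\|M'\|\leq4bn$. In case (1), $M'=M$. In case (2), $M'(u,v)=M(u,v)$ for $u\in Z_v$, while $M'(z,v)=p\sum_uM(u,v)$ for $z\in U\setminus Z_v$.
\end{proof}

\subsection{Terminals, hubs and the spine}

Perturb the arc lengths slightly, so that shortest paths become unique and are still geodesics. Call these paths \emph{canonical}. A subpath of a canonical path is canonical. Hence the intersection of a canonical path with a given $k$-set is determined by its first and last elements, and there are at most $k^2+1$ such intersections. So the canonical paths have VC-dimension at most $4$.

The theorem of Haussler--Welzl~\cite{HW} says that a set system of bounded VC-dimension on $n$ points has, for each $\alpha>0$, an \emph{$\alpha$-net} of size bounded independently of $n$: that is, a set meeting every member with at least $\alpha n$ points. We apply this to the canonical paths. We also use the following fact, which is seen by random sampling. Given at most $n$ subsets of $V$, each of size at least $\alpha n$, some set of at most $\lceil1/(\alpha\delta)\rceil$ vertices meets all but $\delta n$ of them.

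During the proof, $O(\delta n)$ vertices will be \textbf{discarded}. They remain in $G$, and will index the exceptional rows and columns in Lemma~\ref{Lround}. Put
\begin{gather*}
\Out(v):=\{z:d(v,z)<\eta n\},\qquad \In(v):=\{z:d(z,v)<\eta n\},\\
\Rt(v):=\{z:d(v,z)+d(z,v)\leq2\delta n\}.
\end{gather*}

Choose a set $T$ of \textbf{terminals} containing a $\delta$-net and a vertex $r$. After discarding at most $2\delta n$ vertices $v$, we may also require that $T$ meet each of the sets $\Out(v),\In(v)$ which has size at least $\delta n$. This is possible with $|T|\leq t$, where $t$ depends on $\delta$ and not on the radius $\eta n$. So the definition of $\eta$ is not circular.

Let $\mathcal P$ consist of the at most $2t$ canonical paths from $r$ to a terminal or from a terminal to $r$, and let $G_0$ be their union. Cut each path of $\mathcal P$ into at most $2/\eps$ \textbf{intervals}, each of at most $\eps n$ consecutive vertices. Now choose a set of \textbf{hubs}, of size bounded independently of $n$, as follows.
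\begin{itemize}
\item[(H1)] The hubs include $T$, an $\eps$-net, and the first vertex of each interval.
\item[(H2)] Let $I,I'$ be intervals of $\gamma,\gamma'\in\mathcal P$. If $\gamma$ and $\gamma'$ leave some vertex of $I\cap I'$ by different arcs, then one such vertex is a hub.
\item[(H3)] Except for at most $\delta n$ vertices $v$, which are discarded, $\Rt(v)$ contains a hub whenever $|\Rt(v)|\geq\eps n$.
\item[(H4)] Say that $x$ \emph{separates} $(u,v)$ if $d(x,v)>d(x,u)+5\eps n$. There are at most $\eps n^3$ triples $(x,u,v)$ such that $x$ separates $(u,v)$ but no hub does.
\end{itemize}
To obtain (H4), sample $k=\lceil1/\eps\rceil$ vertices. A pair with $qn$ separating vertices contributes $qn(1-q)^k\leq\eps n$ triples on average.

An \textbf{anchor} is a vertex $z$ such that $d(z,s)+d(s,z)\leq2\eps n$ for some hub $s$. We claim that
\begin{equation}\label{Eanchor}
\text{every walk in $G_0$ with at least $\eps n$ arcs contains an anchor.}
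\end{equation}
Indeed, two vertices of the kind described in (H2) occur in opposite orders on $\gamma$ and $\gamma'$, by the uniqueness of canonical paths. Hence every vertex of out-degree at least two in $G_0$ is an anchor. A walk without anchors therefore follows a single path of $\mathcal P$, and by (H1) it stays inside one interval. This gives~\eqref{Eanchor}.

Write $u\sqsubseteq v$ if
\[
d(s,v)\leq d(s,u)+5\eps n\quad\text{and}\quad d(u,s)\leq d(v,s)+5\eps n\qquad\text{for all anchors }s.
\]
Also put $\Psi(z):=d(z,r)-d(r,z)$. Then $|\Psi|\leq n$ and $\Psi(a)-\Psi(b)\leq2d(a,b)$.

\begin{definition}
Let $H$ have the vertices of $G_0$, with the arcs of $G_0$ as steps, and with two kinds of jumps $(a,b)$:
\begin{itemize}
\item \textbf{short} jumps, where $d(a,b)<\eta n$ and at least one of $a,b$ is a terminal;
\item \textbf{steep} jumps, where $a\sqsubseteq b$ and $\Psi(b)\geq\Psi(a)+\eta n$.
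\end{itemize}
Since $G_0$ is strongly connected, there is a set $\Gamma$ as in Theorem~\ref{Torder}. We call it the \textbf{spine}, and give it the order provided by that theorem. The \textbf{bulk} is $F:=V\setminus\Gamma$.

For $u,v\in V$, let $\Gamma(u,v)$ be the set of $z\in\Gamma$ such that $z<u$ if $u\in\Gamma$, and $z>v$ if $v\in\Gamma$. A pair $(u,v)$ with $d(u,v)\geq3\delta n$ and $u\sqsubseteq v$ is \textbf{regular} if one of the following holds:
\begin{enumerate}
\item $u,v\in F$;
\item $u\in\Gamma$, $v\in F$, and $\Out(u)$ meets $T$;
\item $u\in F$, $v\in\Gamma$, and $\In(v)$ meets $T$;
\item $u,v\in\Gamma$, and $(u,v)$ is a steep jump.
\end{enumerate}
\end{definition}

The next lemma says that the distance of a regular pair is accounted for by spine vertices in the right positions.

\begin{lemma}\label{Lwitness}
Let $(u,v)$ be regular, and let $k,k'\geq0$. Then at least $d(u,v)-k-k'-O(\delta n)$ vertices $z\in\Gamma(u,v)$ satisfy $d(z,v)\geq k$ and $d(u,z)\geq k'$.
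\end{lemma}

\begin{proof}
Define vertices $b,a$ in the four cases as follows.
\begin{enumerate}
\item Take $b,a\in T$ on the canonical path from $u$ to $v$, with $d(u,b),d(a,v)\leq\delta n$.
\item Take $b\in T\cap\Out(u)$ and $a=u$.
\item Take $b=v$ and $a\in T\cap\In(v)$.
\item Take $b=v$ and $a=u$.
\end{enumerate}
In each case,
\begin{equation}\label{Eends}
d(u,s)\leq d(b,s)+\delta n,\qquad d(s,v)\leq d(s,a)+\delta n\qquad\text{for all anchors }s.
\end{equation}
There is a walk in $H$ from $b$ to $a$ with support in $\Gamma(u,v)$. This follows from the definition of $\Gamma$ in case (1), and from Theorem~\ref{Torder} in the other cases, where $(a,b)$ is a jump. Let $Q$ be such a walk with the fewest arcs.

No two jumps of $Q$ have the same tail or the same head, and no two steps have the same tail. Otherwise we could cut out a closed subwalk without enlarging the support. So $Q$ has at most $n$ steps and $2t$ short jumps. Along these $\Psi$ decreases by at most $2n+4t\eta n\leq3n$ in total. Hence $Q$ has at most $5/\eta$ steep jumps, and at most $6/\eta$ jumps in all.

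The walk $Q$ contains an anchor. In cases (1)--(3), one of its ends is a terminal. In case (4), $\Psi$ decreases by at least $\eta n$ along $Q$. If there were no anchor, then $Q$ would have no short jump, and only $O(\eps n/\eta)$ steps by~\eqref{Eanchor}. This is too few to produce the decrease.

Give a step cost $1$, a short jump cost $\eta n$, and a steep jump cost $5\eps n$. For any anchor $s$, traversing an arc of $H$ increases $d(s,\cdot)$, and decreases $d(\cdot,s)$, by at most the cost of the arc. Cut $Q$ into pieces at all occurrences of anchors, allowing the first and last pieces to be trivial. Each piece has an anchor at one end, so the distance in $G$ from its start to its end is at most its cost.

Replace the first piece by a geodesic from $u$ to the first anchor, and the last piece by a geodesic from the last anchor to $v$. Replace every other piece that contains a jump by a geodesic with the same ends. By~\eqref{Eanchor}, the replaced pieces contain $O(\eps n/\eta)$ steps. By~\eqref{Eends}, the inserted geodesics have total length at most
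\[
2\delta n+2t\eta n+O(\eps n/\eta)=O(\delta n).
\]
All but $O(1/\eta)$ vertices of $Q$ belong to $\supp Q$. We have thus found a walk, and hence a path, from $u$ to $v$ in $G$ with only $O(\delta n)$ vertices outside $\Gamma(u,v)$.

Let $z_1$ be the last vertex of this path with $d(u,z_1)\leq k'$, and let $z_2$ be the first vertex from $z_1$ onwards with $d(z_2,v)\leq k$. Then $d(z_1,z_2)\geq d(u,v)-k-k'$, and the vertices strictly between $z_1$ and $z_2$ satisfy both required inequalities.
\end{proof}

\subsection{The hard entries}

Order the bulk by nondecreasing values of
\[
\Phi(z):=\sum_{y\in V}\big(d(z,y)-d(y,z)\big).
\]
Let $K:=|F|$ and $L:=|\Gamma|$. The \textbf{position} $x(z)$ of the $i$th vertex of $F$ is $i-K/2$, and that of the $i$th vertex of $\Gamma$ is $i-L/2$. The \textbf{level} of $z$ is $\ell(z):=\lfloor x(z)/(\delta n)\rfloor$.

Put two vertices in the same \textbf{cluster} if they agree in their level, in their membership of $\Gamma$ and of each interval, and in the values $\lfloor d(s,\cdot)/(\eps n)\rfloor$ and $\lfloor d(\cdot,s)/(\eps n)\rfloor$ for each hub $s$. The number of clusters is bounded independently of $n$. An entry $(u,v)$ is \textbf{near} if $d(u,v)<\eps n$, and \textbf{far} otherwise. For clusters $X$ and $Y$,
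\begin{equation}\label{Emono}
\text{if $X\times Y$ contains a near entry, then $u\sqsubseteq v$ for all $(u,v)\in X\times Y$.}
\end{equation}
Indeed, the defining inequalities hold for hubs with error $3\eps n$, and hence for anchors with error $5\eps n$.

Partition $V\times V$ into \textbf{strips}. These are the sets $X\times\{v\}$ with $X\subseteq\Gamma$ a cluster and $v\in V$, and the sets $\{u\}\times Y$ with $u\in F$ and $Y$ any cluster. A strip $\{u\}\times Y\subseteq F\times F$ is \textbf{mixed} if it has at least $\delta|Y|$ near entries. Any other strip is mixed if it has at least one near entry. An entry $(u,v)$ is \textbf{hard} if it lies in a mixed strip and $d(u,v)\geq3\delta n$. By~\eqref{Emono}, hard entries satisfy $u\sqsubseteq v$.

The canonical path of a far entry contains a hub. Hence the values of $d$ at two far entries of one strip differ by at most $\eps n$. Define a matrix $D_0$ as follows. On the far entries of an unmixed strip it equals $(\mu-\delta n)_+$, where $\mu$ is the least value of $d$ on these entries. Elsewhere it is zero. Then
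\begin{equation}\label{Ebase}
0\leq D_0\leq(D-\delta n)_+,\qquad D_0\geq D-3\delta n\ \text{ at all entries that are not hard.}
\end{equation}
Outside $F\times F$, the matrix $D_0$ is constant on each strip.

\begin{lemma}\label{Lbulk}
Let $(u,v)$ be hard, and let $0<\alpha\leq\delta$. If $v$ is not discarded, then at most $(2\alpha/\delta+\eps)n$ vertices $z$ satisfy $d(z,v)<\alpha n$ and $\Phi(z)\geq\Phi(v)$. If $u$ is not discarded, then the same bound holds for the vertices $z$ with $d(u,z)<\alpha n$ and $\Phi(z)\leq\Phi(u)$.
\end{lemma}

\begin{proof}
Let $Z$ be the first set of vertices. For $z\in Z$ and $y\in V$, the triangle inequality gives
\[
w(z,y):=d(v,y)-d(z,y)+d(y,z)-d(y,v)+2\alpha n\geq0.
\]
Also $\sum_{y\in V}w(z,y)=\Phi(v)-\Phi(z)+2\alpha n^2\leq2\alpha n^2$. Now sum $w$ over $Z\times Z$. The terms $d(y,z)-d(z,y)$ cancel, and we obtain $\sum_{y\in Z}d(v,y)\leq2\alpha n^2$. So at most $2\alpha n/\delta$ vertices $y\in Z$ have $d(v,y)\geq\delta n$, and the others lie in $\Rt(v)$.

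A hub $s\in\Rt(v)$ would give
\[
d(u,v)\leq d(u,s)+d(s,v)\leq d(v,s)+5\eps n+d(s,v)<3\delta n.
\]
So there is no such hub, and $|\Rt(v)|<\eps n$ by (H3). The second assertion is proved in the same way, with all arcs reversed.
\end{proof}

A hard entry $(u,v)$ is \textbf{dense} if $u,v\in F$ and $\ell(u)\leq\ell(v)$, and \textbf{sparse} otherwise. A dense entry $(u,v)$ is \textbf{crowded} if there are more than $\delta n$ vertices $z$ for which both $(u,z)$ and $(z,v)$ are dense.

\begin{lemma}\label{Lfew}
Each column of $\Gamma\times V$, and each row of $F\times\Gamma$, has $O(t\eps n/\delta)$ hard entries. The rows that have not been discarded contain $O(t\eps n^2/\delta^2)$ sparse or crowded entries in all.
\end{lemma}

\begin{proof}
Along a path of $\mathcal P$, the function $d(\cdot,v)$ decreases by at most $1$ per arc, so its total variation is at most $3n$. Suppose $(u,v)$ is hard with $u\in\Gamma$. An interval containing $u$ contains the whole cluster of $u$, so $d(\cdot,v)$ varies by at least $2\delta n$ on it. For fixed $v$ there are $O(t/\delta)$ such intervals. This gives the bound for columns. The bound for rows follows in the same way from the function $d(u,\cdot)$.

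The remaining sparse entries have $u,v\in F$ and $\ell(v)<\ell(u)$. Here $\Phi\leq\Phi(u)$ on the cluster $Y$ of $v$, and the strip $\{u\}\times Y$ has at least $\delta|Y|$ near entries. By Lemma~\ref{Lbulk} with $\alpha=\eps$, an undiscarded row has at most $3\eps n/\delta^2$ such sparse entries.

Finally, let $(u,v)$ be crowded. The clusters $Y$ containing the corresponding vertices $z$ have total size more than $\delta n$, and each strip $\{u\}\times Y$ is mixed. So these clusters contain more than $\delta^2n$ vertices $z'$ with $d(u,z')<\eps n$. The vertex $u$ separates each $(z',v)$. No hub does so, since $z'\sqsubseteq v$ by~\eqref{Emono}. By (H4), there are at most $\eps n^2/\delta^2$ crowded entries.
\end{proof}

Discard each vertex whose row or column contains more than $\sqrt\eps\,n$ of the entries counted in the last assertion of Lemma~\ref{Lfew}. As $\eps$ is small, there are at most $\delta n$ such vertices. No further vertices will be discarded. A hard entry $(u,v)$ is \textbf{live} if neither $u$ nor $v$ is discarded. Thus,
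\begin{equation}\label{Esparse}
\text{each row or column has at most $\sqrt\eps\,n$ live entries that are sparse or crowded.}
\end{equation}

\subsection{Covering the hard entries}

\begin{proof}[Proof of Theorem~\ref{Tmain}(1)]
Let $C$ be a sufficiently large absolute constant; the implied constants in Steps 1--4 do not depend on it. Let $\Delta$ equal $(D-C\delta n)_+$ at the live entries, and zero elsewhere. We shall find a matrix $E$ such that
\begin{equation}\label{Etarget}
0\leq E\leq\eta n/2,\qquad E=0\text{ where }D<\eta n,\qquad\|D_0+\Delta+E\|\leq\tfrac14n^2+O(\delta n^2).
\end{equation}
The matrices $D_0$ and $\Delta$ have disjoint supports. So by~\eqref{Ebase}, Lemma~\ref{Lround} then applies to $M=D_0+\Delta+E$ and gives~\eqref{Egoal}.\medskip

\noindent\textbf{Step 1: cheap entries.}
For each cluster $Y\subseteq F$, apply the transpose of Lemma~\ref{Lsample}(1) to $D_0$ on $F\times Y$, with $U=Y$ and $b=1+\delta|Y|$. This gives
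\begin{equation}\label{EFF}
\|D_0|_{F\times F}\|=O(\delta n^2).
\end{equation}

Next we treat four classes of live sparse entries $(u,v)$, assigning an entry to the first class that contains it. We apply Lemma~\ref{Lsample}(2), or its transpose, to the corresponding parts of $\Delta$. The set $Z_v$ always consists of $U\cap\In(v)$ together with the rows of the entries being treated in column $v$. In the transposed form we use $U\cap\Out(u)$ instead. By~\eqref{Esparse} we may take $m=\sqrt\eps\,n$.

(a) \textit{Entries with $|\In(v)|<\delta n$.} Take $U=V$ and $b=2\delta n$.

(b) \textit{Entries with $|\Out(u)|<\delta n$.} Use the transpose, with the same $U$ and $b$.

(c) \textit{Entries in $F\times F$.} These have $\ell(v)<\ell(u)$. Use the transpose once for each of the $O(1/\delta)$ levels, with $U$ the set of bulk vertices of that level. By Lemma~\ref{Lbulk} with $\alpha=\eta$, we may take $b=4\delta^2n$.

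(d) \textit{Entries in $\Gamma\times\Gamma$ that are not steep jumps.} Cut the paths of $\mathcal P$ into $O(t/\delta)$ subpaths $U$ of at most $\delta n$ vertices, and assign each row $u\in\Gamma$ to one subpath containing it. We apply the lemma once for each $U$. Since $u\sqsubseteq v$, both $d(v,r)-d(u,r)$ and $d(r,u)-d(r,v)$ are at least $-5\eps n$. Their sum is $\Psi(v)-\Psi(u)<\eta n$, so each is less than $2\eta n$.

If $z\in U$ comes after $u$ on the subpath, then $d(z,v)\geq d(u,v)-\delta n\geq\eta n$. If $z$ comes $k$ arcs before $u$, then according as the path of $\mathcal P$ starts or ends at $r$,
\[
d(z,v)\geq d(r,v)-d(r,u)+k\qquad\text{or}\qquad d(z,v)\geq k+d(u,r)-d(v,r).
\]
Either way $d(z,v)>k-2\eta n$. Hence $|U\cap\In(v)|\leq3\eta n$, and we may take $b=4\eta n$.

These $O(t/\delta)$ applications have total weight $O(\delta n^2)$. Their error matrices vanish where $D<\eta n$, and each has entries at most $\sqrt\eps\,n/\eta$. So the entries of their sum are at most $\eta n/4$. By the choice of $T$, \emph{all remaining live entries are regular}. Those among them that are sparse lie outside $F\times F$.\medskip

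\noindent\textbf{Step 2: slots.}
A \textbf{row slot} is a set $A$ of one or two vertices, together with a vector $g\in[0,1]^V$ that we are free to choose. It contributes the matrix $\one_Ag^T$. A \textbf{column slot} contributes $g\one_A^T$. In both cases the contribution has $\|\cdot\|\leq1$. Initially all the vectors $g$ are zero.

For each $y\in F$ and $z\in\Gamma$ we create one slot $\{y,z\}$. It is a row slot if $\ell(z)>\ell(y)$, and a column slot otherwise. In particular,
\begin{equation}\label{Etype}
\{y,z\}\text{ is a row slot if }x(z)\geq x(y)+\delta n,\text{ and a column slot if }x(z)\leq x(y).
\end{equation}
For each vertex $z$ we also create $\lceil\sigma(z)\rceil$ row slots $\{z\}$ and $\lceil\sigma'(z)\rceil$ column slots $\{z\}$, where
\[
\begin{array}{lll}
\sigma(z):=(x(z)-K/2)_+,&\quad\sigma'(z):=(-x(z)-K/2)_+&\quad\text{for }z\in\Gamma,\\[1mm]
\sigma(z):=(-x(z)-L/2)_+,&\quad\sigma'(z):=(x(z)-L/2)_+&\quad\text{for }z\in F.
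\end{array}
\]
These numbers vanish on the smaller of $F$ and $\Gamma$. The total number of slots is
\begin{equation}\label{Eslots}
KL+\tfrac14(K-L)^2+O(n)=\tfrac14n^2+O(n).
\end{equation}
The singleton slots compensate for positions that the smaller set does not reach. Precisely, for all real $x_1,x_2$,
\begin{equation}\label{Ecount}
\#\{y\in F:x_1<x(y)<x_2\}+(x_2-K/2)_++(-x_1-K/2)_+\geq x_2-x_1-1,
\end{equation}
and the same holds with $\Gamma,L$ in place of $F,K$.

An entry $(u,v)$ \emph{uses} a row slot containing $u$ by setting its value $g(v)$. It uses a column slot containing $v$ by setting $g(u)$. If the slot has a second vertex $z$, the same amount is added to $(z,v)$ or to $(u,z)$ respectively. We call this the \emph{spill}.\medskip

\noindent\textbf{Step 3: the remaining sparse entries.}
Let $(u,v)$ be such an entry, and put $h:=d(u,v)$. The following slots are \emph{available} to it:
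\begin{itemize}
\item the row slots $\{u\}$ and the column slots $\{v\}$;
\item the row slots $\{u,z\}$ with $d(z,v)\geq\eta n$;
\item the column slots $\{v,z\}$ with $d(u,z)\geq\eta n$.
\end{itemize}
We claim that there are at least $h-O(\delta n)$ of them. Let $W\subseteq\Gamma(u,v)$ be the set of at least $h-O(\delta n)$ vertices given by Lemma~\ref{Lwitness} with $k=k'=\eta n$. We use~\eqref{Etype} throughout.\smallskip

\noindent\textbf{Case 1:} $u,v\in\Gamma$.
Then $|W|\leq(x(u)-x(v))_+$. For each $y\in F$ with $x(v)<x(y)<x(u)-\delta n$, the pair $\{y,u\}$ is a row slot and $\{y,v\}$ is a column slot. At least one of them is available, as $d(u,y)+d(y,v)\geq h$. Together with the singleton slots, this gives at least $x(u)-x(v)-O(\delta n)$ available slots, by~\eqref{Ecount}.\smallskip

\noindent\textbf{Case 2:} $u\in\Gamma$, $v\in F$.
Each $z\in W$ with $x(z)\leq x(v)$ gives an available column slot $\{v,z\}$. Since $W$ precedes $u$, it has at most $(x(u)-x(v))_+$ other elements. On the other hand, each $y\in F$ with $x(v)<x(y)<x(u)-\delta n$ gives a row slot $\{y,u\}$. All but $3\delta^2n$ of these are available, by Lemma~\ref{Lbulk}. Together with the row slots $\{u\}$, this gives at least $x(u)-x(v)-O(\delta n)$ available row slots, by~\eqref{Ecount}.\smallskip

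\noindent\textbf{Case 3:} $u\in F$, $v\in\Gamma$.
Each $z\in W$ with $x(z)\geq x(u)+\delta n$ gives an available row slot $\{u,z\}$. Since $W$ follows $v$, it has at most $(x(u)-x(v))_++\delta n$ other elements. Each $y\in F$ with $x(v)<x(y)<x(u)$ gives a column slot $\{y,v\}$, and again all but $3\delta^2n$ of these are available. Together with the column slots $\{v\}$, this gives at least $x(u)-x(v)-O(\delta n)$ available column slots.\smallskip

This proves the claim. Now omit the slots whose spill would fall on a live sparse entry. By~\eqref{Esparse} there are at most $2\sqrt\eps\,n$ of them. As $C$ is large, $(u,v)$ can use the other available slots with weights summing to $\Delta(u,v)$.

The spill created in this step falls only where $D\geq\eta n$. By~\eqref{Esparse}, it totals at most $2\sqrt\eps\,n\leq\eta n/4$ on any entry. Let $E$ be the sum of this spill and the error matrices of Step 1.\medskip

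\noindent\textbf{Step 4: the dense entries.}
Here the spill can be of order $n$, and we shall fit it under $D_0$. Process the live dense entries one at a time: first the crowded ones, and then the others by nondecreasing $x(v)-x(u)$. Let $(u,v)$ be the current entry, and put $h:=d(u,v)$. Let $a$ and $a'$ be the numbers of earlier entries in its column and in its row, respectively. We claim that
\begin{equation}\label{Eearlier}
a+a'\leq x(v)-x(u)+O(\delta n).
\end{equation}
Note that $x(v)-x(u)>-\delta n$, and that crowded entries contribute at most $2\sqrt\eps\,n$ to the left side. So we may assume that $(u,v)$ is not crowded. An earlier uncrowded entry $(z,v)$ or $(u,z)$ has $x(u)-\delta n<x(z)<x(v)+\delta n$, and at most $\delta n$ vertices $z$ occur in both ways. This proves~\eqref{Eearlier}.

Let
\[
R:=\{z\in\Gamma:\ell(z)>\ell(u)\},\qquad R':=\{z\in\Gamma:\ell(z)\leq\ell(v)\}.
\]
These sets index the row slots $\{u,z\}$ and the column slots $\{v,z\}$. Since $\ell(u)\leq\ell(v)$, we have $R\cup R'=\Gamma$. By~\eqref{Ecount} for $\Gamma$, and by~\eqref{Eearlier},
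\begin{equation}\label{Eoverlap}
|R\cap R'|+\sigma(u)+\sigma'(v)\geq a+a'-O(\delta n).
\end{equation}

At the start of the process, place on each entry $e$ of $(\Gamma\times F)\cup(F\times\Gamma)$ tokens numbered $1,\dots,\lfloor D_0(e)\rfloor$. When $(u,v)$ is processed, join $z\in R$ to the positive integer $i$ if token $i$ of $(z,v)$ is unspent. Choose a maximum matching in this bipartite graph, of size $\nu$ say, and spend the matched tokens. Do the same for $R'$ and the tokens of the entries $(u,z)$, obtaining a matching of size $\nu'$. We claim that
\begin{equation}\label{Ematch}
\nu+\nu'+\sigma(u)+\sigma'(v)\geq h-O(\delta n).
\end{equation}

By K\"onig's theorem, the first graph has a vertex cover of size $\nu$. Suppose this cover contains $k$ integers. Then it omits some $i\leq k+1$, and so contains all neighbors of $i$. Each earlier entry of column $v$ has spent at most one token numbered $i$ in that column. Arguing likewise for the second graph, we find $k\leq\nu$ and $k'\leq\nu'$ with
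\begin{align}\label{Ekonig}
\begin{aligned}
\nu&\geq k+\#\{z\in R:D_0(z,v)\geq k+1\}-a,\\
\nu'&\geq k'+\#\{z\in R':D_0(u,z)\geq k'+1\}-a'.
\end{aligned}
\end{align}
If $k+k'\geq h-8\delta n$, then~\eqref{Ematch} is immediate. Otherwise, by the triangle inequality, every $z\in\Gamma$ satisfies at least one of
\[
d(z,v)\geq k+4\delta n,\qquad d(u,z)\geq k'+4\delta n.
\]
By Lemma~\ref{Lwitness}, at least $h-k-k'-O(\delta n)$ vertices of $\Gamma$ satisfy both. By~\eqref{Ebase} and Lemma~\ref{Lfew}, these inequalities imply the corresponding ones for $D_0$ in~\eqref{Ekonig}, with at most $\delta n$ exceptional vertices $z$.

Apart from the exceptions, each vertex of $R\cap R'$ is therefore counted at least once in~\eqref{Ekonig}. A vertex satisfying both inequalities is counted twice if it lies in $R\cap R'$, and once otherwise. Adding the two lines gives
\[
\nu+\nu'\geq h+|R\cap R'|-a-a'-O(\delta n),
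\]
and~\eqref{Ematch} follows from~\eqref{Eoverlap}.

As $C$ is large, $(u,v)$ can use its matched slots and its singleton slots with weights summing to $\Delta(u,v)$. Once all live dense entries have been processed, the spill on each entry is at most the number of tokens spent there, and so is at most $D_0$.

Finally we average. For each live dense entry $(u,v)$ and each cluster $X\subseteq R$, replace its weights in the row slots $\{u,z\}$, $z\in X$, by their mean. Do the same for the column slots $\{v,z\}$ and the clusters $X\subseteq R'$. Both $R$ and $R'$ are unions of clusters, so $(u,v)$ still receives $\Delta(u,v)$. The spill of this step becomes a matrix $D_1$ which vanishes on $F\times F$ and is constant on each strip. Since $D_0$ is constant on the strips outside $F\times F$, we still have $0\leq D_1\leq D_0$.\medskip

\noindent\textbf{Step 5: conclusion.}
No coordinate of a slot has been given a nonzero value by two entries. Indeed, consider a row slot $\{y,z\}$ with $y\in F$ and $z\in\Gamma$. Only $(y,v)$ and $(z,v)$ can set its value $g(v)$. If $(z,v)$ does, then it is live and sparse. In that case a sparse $(y,v)$ has omitted this slot in Step 3. A dense $(y,v)$ gives it weight zero, because $D_0$ vanishes on the strip of $(z,v)$. The argument for column slots is the same.

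Thus the slots, together with classes (a)--(d) of Step 1, contribute exactly $\Delta+E+D_1$. By~\eqref{Eslots}, their total weight is at most $\frac14n^2+O(\delta n^2)$. It remains to add $D_0-D_1$. On $F\times F$ this is done by~\eqref{EFF}. Outside $F\times F$, the matrix $D_0-D_1$ is nonnegative and constant on strips, so it costs at most $2n$ per cluster. This proves~\eqref{Etarget}, and hence~\eqref{Egoal}. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{An extremal family: the lower bound in Theorem~\ref{Tmain}}\label{Slower}

\begin{proof}[Proof of Theorem~\ref{Tmain}(2)]
Choose a prime $q$ with $n^{1/6}/2\leq q\leq n^{1/6}$. Let $P$ be the point--hyperplane incidence matrix of the projective space of dimension $5$ over $\mathbb F_q$. It is an $m\times m$ matrix with all row and column sums equal to $s$, where
\[
m=\frac{q^6-1}{q-1}=\Theta(n^{5/6}),\qquad s=\frac{q^5-1}{q-1}=\Theta(n^{2/3}).
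\]
Two distinct points lie on $s-q^4$ common hyperplanes. So all singular values of $P$ other than the largest equal $q^2\leq\sqrt s$. Since $s/m<1/q$, the expander mixing inequality shows that if an $a\times b$ submatrix of $P$ has $e$ ones, then
\[
e\leq\frac{ab}q+\sqrt{sab}\leq\frac{ab}q+\frac{s+ab}2.
\]
Put $s':=s/(1-2/q)$. For $q\geq5$, rearranging gives
\begin{equation}\label{Emixing}
e\leq s'+3(ab-e).
\end{equation}

Let $k:=\lfloor n/(2m)\rfloor$ and $L:=n-km\geq n/2$. The digraph $G$ consists of layers $V_1,\dots,V_k$, each a copy of $\{1,\dots,m\}$, and a directed path $p_1\to\cdots\to p_L$. Call $(u,v)\in V_i\times V_{i+1}$ \emph{marked} if $P(u,v)=1$. Every unmarked pair in $V_i\times V_j$ with $i<j$ is an arc. We also add all arcs from $V_k$ to $p_1$, and from $p_L$ to $V_1$. Then $G$ is strongly connected. A directed path joining a marked pair must traverse $p_1,\dots,p_L$, so marked pairs have distance at least $L$.

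Consider a rectangle $A\times B$ containing $e$ marked pairs and $c$ arcs. For $1\leq i<k$ put $a_i:=|A\cap V_i|$ and $b_i:=|B\cap V_{i+1}|$, and let $e_i\leq a_ib_i$ be the number of its marked pairs in $V_i\times V_{i+1}$. By~\eqref{Emixing}, $\max_ie_i\leq s'+3c$. Moreover $\sum_{i<j}a_ib_j\leq c$, and therefore
\[
e-\max_ie_i\leq\sum_{i<j}\sqrt{e_ie_j}\leq\sum_{i<j}\sqrt{a_ib_j\cdot a_jb_i}
\leq\frac12\sum_{i<j}\left(\sqrt n\,a_ib_j+\frac{a_jb_i}{\sqrt n}\right)
\leq\frac{\sqrt n}2\,c+\frac{|A||B|}{2\sqrt n}.
\]
For large $n$ it follows that
\[
e\leq s'+\sqrt n\,c+|A||B|/\sqrt n.
\]

Sum this inequality over a decomposition of $D$ into $N(G)$ rectangles. Each arc lies in exactly one rectangle, so the numbers $c$ sum to at most $n^2$. The areas $|A||B|$ sum to $\sum_{u,v}d(u,v)\leq n^3$. There are $(k-1)ms$ marked pairs, so
\[
(k-1)ms\cdot L\leq N(G)\,s'+2n^{5/2}.
\]
Hence
\[
N(G)\geq\left(1-\frac2q\right)\left(\frac n2-2m\right)\frac n2-\frac{2n^{5/2}}s=\frac{n^2}4-O(n^{11/6}).\qedhere
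\]
\end{proof}

\section{The directed cycle: Theorem~\ref{Tcycle}}\label{Scycle}

Here $V=\{0,\dots,n-1\}$, with $d(i,j)=j-i$ for $j\geq i$, and $d(i,j)=n-(i-j)$ for $j<i$. The expensive part of $D$ is its jump across the diagonal, which we resolve one dyadic scale at a time.

\begin{proof}[Proof of Theorem~\ref{Tcycle}]
Assume that $n$ is large.\medskip

\noindent\textbf{Step 1: the lower bound.}
Let $D$ be a sum of $N$ rectangles $A\times B$, so that $A\cap B=\emptyset$ for each of them. A \emph{descent} of such a rectangle is an entry $(i+1,i)$ in it, with indices modulo $n$. A \emph{gap} is an entry $(i,j)$ in it such that no interior vertex of the path from $i$ to $j$ lies in $A\cup B$. The length of this gap is $d(i,j)$.

Reading the elements of $A\cup B$ around the cycle shows that a rectangle has at least as many gaps as descents, and that its gaps have total length at most $n$. Altogether there are $n(n-1)$ descents, and at most $ng$ gaps of length $g$. So at least $(\frac12-o(1))n^2$ gaps are longer than $\sqrt n$. Hence $N\geq(\frac12-o(1))n^{3/2}$.\medskip

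\noindent\textbf{Step 2: one scale.}
Let $\rho$ be the power of $2$ in $[\sqrt n,2\sqrt n)$. An \emph{$m$-interval} is a set $[km,(k+1)m)\cap V$ with $k$ an integer, and an \emph{$m$-square} is a product of two $m$-intervals. Let $W$ be the indicator matrix of the pairs $(i,j)$ with $j<i$ that lie in a common $\rho$-interval. Then
\[
W=\sum_{m=1,2,4,\dots,\rho/2}W_m,\qquad W_m:=\sum_I\one_{I^+}\one_{I^-}^T,
\]
where $I$ runs over the $2m$-intervals, and $I^-,I^+$ are the lower and upper $m$-intervals in $I$.

Fix such an $m$. Let $g$ be the least power of $2$ with $g\geq4\rho\sqrt m$, so that $g=O(n^{3/4})$. Put $w:=g/(2m)$, a power of $2$ with $w\leq4\rho/\sqrt m$. Divide the nonempty $g$-intervals into four classes, according to the parity of their index and to whether their left endpoint is less than $n/2$. Let $\Omega_m$ be the indicator matrix of the pairs $(i,j)$ lying in two different $g$-intervals of the same class. Such pairs have $g<|i-j|\leq n/2+g$. Thus
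\begin{equation}\label{Eroom}
d(i,j)\geq4\rho\sqrt m\qquad\text{whenever }\Omega_m(i,j)=1.
\end{equation}

Let $\mathbb F$ be a field of characteristic $2$ with $n\leq|\mathbb F|<2n$. Let $\pi$ be an $\mathbb F_2$-linear map from $\mathbb F$ onto a vector space $Y$ with $w$ elements. Fix $X\subseteq\mathbb F$ with $|X|=n-\rho$. Give the nonempty $g$-intervals $J$ distinct elements $a_J\in\mathbb F$, and label the $w$ (possibly empty) $2m$-intervals in each $J$ by the elements of $Y$. For each class and each $(x,y)\in X\times Y$, form the rectangle
\[
\Big(\bigcup_JI_J^+\Big)\times\Big(\bigcup_JI_J^-\Big),
\]
where $J$ runs over the class and $I_J\subseteq J$ is the $2m$-interval labelled $\pi(a_Jx)+y$. There are at most $4nw=O(n^{3/2}/\sqrt m)$ such rectangles.

Each $2m$-interval is selected exactly $n-\rho$ times. If two given $2m$-intervals in $J\neq J'$ are selected together, then $\pi((a_J-a_{J'})x)$ is prescribed, and $x$ determines $y$. So this happens at most $|\mathbb F|/w\leq\rho\sqrt m$ times. Put $c_m:=\lfloor\rho\sqrt m\rfloor$. The sum of the rectangles is then $(n-\rho)W_m+E_m$, where $0\leq E_m\leq c_m\Omega_m$ and $E_m$ is constant on $m$-squares. By~\eqref{Etrivial}, $N(c_m\Omega_m-E_m)\leq\lceil n/m\rceil c_m$. Hence
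\begin{equation}\label{Escale}
N\big((n-\rho)W_m+c_m\Omega_m\big)=O(n^{3/2}/\sqrt m).
\end{equation}

\noindent\textbf{Step 3: the remainder.}
The bounds~\eqref{Escale} sum to $O(n^{3/2})$. It remains to treat
\[
D':=D-(n-\rho)W-\sum_mc_m\Omega_m.
\]
Each $\Omega_m$ is constant on $\rho$-squares and vanishes on the diagonal ones. So on a diagonal $\rho$-square, the entries of $D'$ lie in $[0,\rho)$. On any other $\rho$-square $W$ vanishes, and the entries of $D'$ differ by less than $2\rho$. They are also nonnegative. Indeed, if $m$ is the largest scale with $\Omega_m(i,j)=1$, then the amount subtracted from $d(i,j)$ is at most $\rho\sqrt m/(1-2^{-1/2})<4\rho\sqrt m$, and~\eqref{Eroom} applies.

Let $D''$ be obtained by replacing each entry of $D'$ by the minimum over its $\rho$-square. By~\eqref{Etrivial},
\[
N(D')\leq N(D'')+N(D'-D'')\leq\lceil n/\rho\rceil n+2\rho n=O(n^{3/2}).\qedhere
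\]
\end{proof}

\end{document}
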